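\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\rmd}{{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lie}{\text{\pounds}}
\newcommand{\dl}{\cdot\rmd\ell}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[A sharp H\"older threshold for the Kelvin theorem]
{A Sharp H\"older Threshold for the Kelvin Characterization of Stochastic Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drivas and Holm showed that a pathwise Kelvin theorem singles out the smooth
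solutions of the stochastic Euler--Poincar\'e equations. We find the H\"older
exponent down to which this remains true. On the torus, a continuous adapted
solenoidal field obeys a differential form of Kelvin's theorem if and only if it
is a weak solution with modulus of continuity $o(r^{1/2})$. No semimartingale
structure is assumed, and trajectories need not be unique. Such solutions
conserve circulation exactly on every material loop of integrable length.
The exponent $1/2$ cannot be lowered. In dimensions $d\ge3$, with constant or zero
noise, we construct an energy conserving solution with modulus
$r^{1/2}\log^3(1/r)$, together with a contractible material loop of bounded
length whose circulation changes. Both results appear to be new for the
deterministic Euler equations as well.
\end{abstract}

\maketitle

\section{Introduction}

Kelvin's theorem \cite{Kelvin69} concerns smooth solutions of the incompressible
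Euler equations
\begin{equation}\label{euler}
\partial_tu_t+u_t\cdot\nabla u_t=-\nabla p_t,\qquad \nabla\cdot u_t=0 .
\end{equation}
It says that if $X_t$ is the flow of $u_t$, then for every rectifiable loop $\Gamma$
\begin{equation}\label{kelvin}
\oint_{X_t(\Gamma)}u_t\dl=\oint_\Gamma u_0\dl .
\end{equation}
Conversely, a smooth solenoidal field satisfying \eqref{kelvin} solves
\eqref{euler}. Both implications are proved by differentiating along the flow.
They therefore use derivatives that a turbulent velocity is not expected to have.

For the energy, the critical H\"older exponent is known to be $1/3$
\cite{CET94,I18}. For circulation, Eyink \cite{E06a,E06b} identified $1/2$ as the
corresponding exponent. He proved that the subgrid flux of circulation on a fixed
loop of finite length tends to zero with the filter scale when $u\in C^\alpha$,
$\alpha>1/2$. He also explained why this is not yet a conservation law
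\cite[\S4]{E06a}: loops carried by the filtered velocity may grow without bound as
the filter is removed, trajectories may not be unique, and material loops may not
exist. On the other side of the threshold, simulations indicate that Kelvin's
theorem fails in turbulence \cite{CEWX06}, and below $1/3$ convex integration
produces flows that start from rest \cite{I18}. We know of no earlier Euler
solution with exponent above $1/3$ whose circulation changes along a rectifiable
material loop. This leaves two questions. Does Kelvin's theorem still characterize
the equations of motion down to $1/2$? Does it really fail below?

\subsubsection*{Stochastic Euler--Poincar\'e equations.}
We consider these questions on $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, for the equations
of Holm \cite{H15},
\begin{equation}\label{sep}
\rmd u_t+\PP(\Lie^T_{u_t}u_t)\,\rmd t
+\sum_k\PP(\Lie^T_{\xi^{(k)}}u_t)\circ\rmd W^{(k)}_t=0,
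\qquad (\Lie^T_vf)_i:=v^j\partial_jf_i+f_j\partial_iv^j .
\end{equation}
Here $\PP$ is the Leray projection, and the $W^{(k)}$ are independent Brownian
motions on a filtered probability space satisfying the usual conditions. The
$\xi^{(k)}$ are deterministic solenoidal fields with
$\sum_k\|\xi^{(k)}\|_{C^n}^2<\infty$ for every $n$. The choice $\xi^{(k)}=0$ gives
\eqref{euler}.

Drivas and Holm \cite[Theorem 1]{DH20} considered smooth fields which are known
beforehand to solve an It\^o equation
$\rmd u_t+\PP f_t\,\rmd t+\sum_k\PP\sigma_t^{(k)}\rmd W_t^{(k)}=0$. They proved
that such a field solves \eqref{sep} exactly when \eqref{kelvin} holds almost
surely along the flow of
\begin{equation}\label{sde}
\rmd X_t=u_t(X_t)\,\rmd t+\sum_k\xi^{(k)}(X_t)\circ\rmd W_t^{(k)} .
\end{equation}
Local well-posedness of \eqref{sep} is proved in \cite{CFH19}. The circulation
theorem has since been placed in a general calculus for differential forms
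\cite{BHLT20} and extended to drivers that are geometric rough paths
\cite{CHLN22a,CHLN22b}. In these works the velocity is differentiable in space and
generates a flow of diffeomorphisms. Below we remove both the differentiability
and the assumed It\^o equation, and we answer the two questions above.

\section{Main Results}

A \emph{velocity field} is an adapted process $u$ with paths in
$C([0,T]\times\T^d;\R^d)$ and with $\nabla\cdot u_t=0$ in distributions. Its
regularity is measured by the random modulus
\[
\mu(r):=r+\sup\{|u_t(x)-u_t(y)|:\ t\in[0,T],\ |x-y|\le r\}.
\]
Write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing,
$[v,\psi]=v\cdot\nabla\psi-\psi\cdot\nabla v$, and $L_k\psi=[\xi^{(k)},\psi]$. For
solenoidal $v$ we have $\langle\Lie_v^Tf,\psi\rangle=-\langle f,[v,\psi]\rangle$,
and the bracket of two solenoidal fields is solenoidal. A velocity field is a
\emph{weak solution} of \eqref{sep} if, for every smooth solenoidal $\varphi$,
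\begin{equation}\label{weak}
\rmd\langle u_t,\varphi\rangle=\Big(\langle u_t\otimes u_t,\nabla\varphi\rangle
+\frac12\sum_k\langle u_t,L_k^2\varphi\rangle\Big)\rmd t
+\sum_k\langle u_t,L_k\varphi\rangle\,\rmd W^{(k)}_t .
\end{equation}

A continuous field need not have a flow, so we work with individual trajectories.
Let $\phi_t$ be the flow of the noise alone,
$\rmd\phi_t=\sum_k\xi^{(k)}(\phi_t)\circ\rmd W_t^{(k)}$, $\phi_0={\rm id}$. Almost
surely the $\phi_t$ are smooth volume preserving diffeomorphisms, and all spatial
derivatives of $\phi_t^{\pm1}$ are continuous in $(t,x)$ \cite[Chapter 4]{K90}.
A \emph{trajectory} is a path
\begin{equation}\label{traj}
x_t=\phi_t(y_t),\qquad \dot y_t=b_t(y_t),\qquad
b_t:=(D\phi_t)^{-1}\,u_t\circ\phi_t .
\end{equation}
Adapted trajectories solve \eqref{sde}, by the It\^o--Wentzell formula, but we do
not require adaptedness. By Peano's theorem a trajectory passes through every point
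of space-time.

A \emph{loop} is a continuous map $\Gamma:\T^1\to\T^d$, and $|\Gamma|$ is its
length. A \emph{material loop} is a jointly continuous family $\Gamma_t(a)$ in which
$t\mapsto\Gamma_t(a)$ is a trajectory for every $a$. Since rectifiable material
loops may be scarce, we also allow a small error. Loops $\Gamma,\Gamma'$ are
\emph{$\delta$-linked over $[s,t]$} if for every $a$ there is a trajectory $x$ with
\[
|x_s-\Gamma(a)|\le\delta,\qquad |x_t-\Gamma'(a)|\le\delta .
\]
The \emph{circulation defect} $\K(\tau)$ is the least constant such that
\begin{equation}\label{defect}
\Big|\oint_{\Gamma'}u_t\dl-\oint_\Gamma u_s\dl\Big|
\le\K(\tau)\,\big(|\Gamma|+|\Gamma'|\big)
\end{equation}
whenever $0\le t-s\le\tau$ and the rectifiable loops $\Gamma,\Gamma'$ are
$\tau^2$-linked over $[s,t]$. Thus $\K(\tau)=o(\tau)$ says that circulation has zero
rate of change, per unit length, on loops that follow the fluid up to errors of
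second order in time. This is the differential form of Kelvin's theorem.

\begin{thm}[Characterization of H\"older Continuous Stochastic Fluids]\label{thmA}
For any velocity field $u$ the following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is a weak solution of \eqref{sep}, and $\mu(r)=o(r^{1/2})$ as
$r\to0$, almost surely.
\item[(ii)] $\K(\tau)=o(\tau)$ as $\tau\to0$, almost surely.
\end{enumerate}
If they hold, then almost surely every material loop with
$\int_0^T|\Gamma_t|\,\rmd t<\infty$ satisfies
\begin{equation}\label{exact}
\oint_{\Gamma_t}u_t\dl=\oint_{\Gamma_s}u_s\dl
\qquad\text{whenever }|\Gamma_s|+|\Gamma_t|<\infty .
\end{equation}
If $u$ is almost surely Lipschitz in space, uniformly in time, then {\rm(i)} and
{\rm(ii)} are also equivalent to the following.
\begin{enumerate}
\item[(iii)] Almost surely, \eqref{kelvin} holds along the flow of \eqref{sde} for
all $t$ and all rectifiable $\Gamma$.
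\end{enumerate}
\end{thm}

\begin{rem}[Comparison with the smooth theorem]
On the torus, the equivalence of (i) and (iii) contains \cite[Theorem 1]{DH20}. That
$u$ is a semimartingale is now a conclusion. The regularity in (i) holds for all
$u\in L^\infty_tC^\alpha_x$ with $\alpha>1/2$, and it includes the critical little
H\"older class, in analogy with the energy criterion of \cite{CCFS08}.
\end{rem}

\begin{rem}[The tolerance $\tau^2$]
In a $C^{1/2}$ field, two trajectories leaving one point may separate by a distance
of order $\tau^2$ in time $\tau$. The tolerance in \eqref{defect} is therefore the
uncertainty already present in the motion of a particle. Condition (ii) is not
vacuous: the proof shows that, for small $\tau$, every rectifiable loop is then
$\tau^2$-linked to one of comparable length. That (ii) forces $\mu(r)=o(r^{1/2})$
does reflect our choice of tolerance. Theorem \ref{thmB} below involves no tolerance
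and shows that the exponent is intrinsic.
\end{rem}

The implication from (i) to (ii) rests on an estimate valid for every continuous
weak solution.

\begin{prop}[Circulation Transport at a Fixed Scale]\label{propT}
Let $u$ be a weak solution of \eqref{sep}. Almost surely there is $C<\infty$ with the
following property. If $0<\ve\le1$, $0\le(t-s)\mu(\ve)\le\ve$, and the rectifiable
loops $\Gamma,\Gamma'$ are $\ve$-linked over $[s,t]$, then
\begin{equation}\label{transport}
\Big|\oint_{\Gamma'}u_t\dl-\oint_\Gamma u_s\dl\Big|
\le C\mu(\ve)\,\big(|\Gamma|+|\Gamma'|\big).
\end{equation}
\end{prop}

The proposition also reaches loops of infinite length, whose circulation is
understood as a Young integral \cite{Y36}, as suggested in \cite{E06a}.

\begin{cor}[Fractal Loops]\label{corF}
Let $\alpha,\beta\in(0,1]$ satisfy $2\alpha\beta>1$, and let $u$ be a weak solution
with paths in $L^\infty_tC^\alpha_x$. Almost surely, circulation is constant on
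every material loop that is $C^\beta$ in the parameter $a$, uniformly in time.
\end{cor}

\begin{rem}[Time regularity of circulation]\label{remTime}
Let $u\in L^\infty_tC^\alpha_x$ be a weak solution with $0<\alpha\le1/2$. Taking
$\ve$ to be a large multiple of $(t-s)^{1/(1-\alpha)}$ in \eqref{transport} shows
that the circulation on a material loop of bounded length is H\"older continuous in
time, with exponent $\alpha/(1-\alpha)$. For $\alpha=1/2$ it is Lipschitz.
\end{rem}

\subsubsection*{Failure of the Kelvin theorem below the threshold.}
Our second result shows that the regularity in Theorem \ref{thmA} is optimal up to
a logarithmic factor.

\begin{thm}[A Fluid that Conserves Energy but not Circulation]\label{thmB}
Let $d\ge3$ and $T>0$, and let the $\xi^{(k)}$ be constant, possibly all zero. There
are a weak solution $u$ of \eqref{sep} and a material loop $\Gamma_t$ such that,
almost surely:
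\begin{enumerate}
\item[(a)] $\mu(r)\le Cr^{1/2}\log^3(1/r)$ for $r\le1/2$, so that
$u\in L^\infty_tC^\alpha_x$ for every $\alpha<1/2$;
\item[(b)] $\|u_t\|_{L^2}$ is constant in time;
\item[(c)] $\Gamma_0$ is the boundary of a square, each $\Gamma_t$ is contractible,
and $\sup_{t\le T}|\Gamma_t|<\infty$;
\item[(d)] $\oint_{\Gamma_0}u_0\dl=0$, while $\oint_{\Gamma_T}u_T\dl>0$.
\end{enumerate}
\end{thm}

\begin{rem}[Mechanism]
The horizontal part of the solution consists of circular vortices whose angular
velocity is a devil's staircase in the radius. Each step of the staircase is a
rigidly rotating ring, and each ring carries two smaller copies of the whole
structure. The copies let a particle cross the ring, so a particle can enter a
vortex, ride its core for half a turn, and leave on the far side. The vertical
velocity is another staircase. It is constant on each vortex, yet it increases
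along a chain of them, somewhat as in Whitney's example \cite{W35}. The scaling
$x\mapsto Rx$, $t\mapsto R^{1/2}t$ makes both the total travel time and the length
of the particle's wake finite. Nonuniqueness of trajectories is used in an
essential way: the parametrization of $\Gamma_0$ is constant on two intervals, which
open into arcs.
\end{rem}

\begin{rem}[Origin of the methods]
Removing transport noise by conjugation with $\phi_t$ is standard; see
\cite{HLP24} for a use at H\"older regularity. Lemma \ref{lemC} is a variable metric
version of the commutator estimate of \cite{CET94}, applied to circulation in
\cite{E06a}. Following the coarse-grained flow only for its turnover time
$\ve/\mu(\ve)$ is an idea of Isett \cite{I23}. Lemma \ref{lemS} is an elementary
relative of Smirnov's decomposition \cite{S94}. Compactly supported vortices are
glued into exact time dependent solutions in \cite{CF13,EPT23}, and locally radial
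rotating flows are discussed in \cite{EFR25}. Adding a transported vertical velocity
to a planar flow is classical \cite{DM87}. The recursive staircase construction and
the trajectories through it are, as far as we know, new.
\end{rem}

\section{Proofs}

We identify 1-forms with their components. For a diffeomorphism $Y$, we write
$Y^*f=(DY)^Tf\circ Y$ for the pull-back of a 1-form and
$Y_*\psi=(DY\,\psi)\circ Y^{-1}$ for the push-forward of a vector field. If $Y$
preserves volume, then $\langle Y^*f,\psi\rangle=\langle f,Y_*\psi\rangle$, and $Y_*$
preserves solenoidal fields. With the solenoidal field $b$ of \eqref{traj}, set
\[
m_t:=\phi_t^*u_t=g_tb_t,\qquad g_t:=(D\phi_t)^TD\phi_t,\qquad
N_i:=\partial_j(b^jm_i)-\tfrac12(\partial_ig_{jk})b^jb^k .
\]
The last expression is a distribution of order one. For every rectifiable loop $c$,
\begin{equation}\label{change}
\oint_{\phi_t(c)}u_t\dl=\oint_cm_t\dl .
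\end{equation}
All the stochastic calculus we need is in the following lemma, which is proved in
Appendix \ref{app}.

\begin{lemma}\label{lemP}
A velocity field is a weak solution if and only if, almost surely, for all $t$ and
all smooth solenoidal $\psi$,
\begin{equation}\label{pathwise}
\langle m_t,\psi\rangle=\langle m_0,\psi\rangle
-\int_0^t\langle N_r,\psi\rangle\,\rmd r .
\end{equation}
\end{lemma}

From now on we fix a realization. Constants may depend on $T$, on
$\|u\|_{L^\infty}$, and on the $C^3$ norms of $\phi_t^{\pm1}$ over $[0,T]$. Since
$\mu(r)\ge r$ and $\mu(\lambda r)\le(1+\lambda)\mu(r)$, both $m$ and $b$ have spatial
modulus at most $C\mu$. Let $f^\ve=\eta_\ve*f$, where $\eta\ge0$ is an even, smooth
mollifier of unit mass supported in the unit ball. Then
\begin{equation}\label{moll}
|f^\ve-f|\le C\mu(\ve),\qquad |\nabla f^\ve|\le C\mu(\ve)/\ve,\qquad f=m,\,b .
\end{equation}
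Let $Y_{s,t}$ be the volume preserving flow of $b^\ve$ from time $s$ to time $t$.
Suppose $(t-s)\mu(\ve)\le\ve$. Then \eqref{moll} and Gr\"onwall's inequality give,
for every integral curve $y$ of $b$ and every point $z$,
\begin{equation}\label{gronwall}
|DY_{s,t}|\le C,\qquad
|y_t-Y_{s,t}(z)|\le C\big(|y_s-z|+(t-s)\mu(\ve)\big).
\end{equation}
The next two lemmas hold for any velocity field.

\begin{lemma}\label{lemC}
For $0<\ve\le1$ we have
$\Lie^T_{b^\ve}m^\ve=N^\ve+\frac12\nabla(gb^\ve\cdot b^\ve)+E^\ve$, with
$|E^\ve|\le C\mu(\ve)^2/\ve$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(\ve)$, and note that $\ve\le\mu\le\mu^2/\ve$. The tensor
$(b\otimes m)^\ve-b^\ve\otimes m^\ve$ is unchanged when constants are subtracted from
$b$ and $m$. Subtracting their values at a given point shows that its gradient at
that point is $O(\mu^2/\ve)$. Since $\nabla\cdot b^\ve=0$ and $\nabla g$ is Lipschitz,
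\[
N_i^\ve=b^\ve\cdot\nabla m_i^\ve
-\tfrac12(\partial_ig_{jk})(b^\ve)^j(b^\ve)^k+O(\mu^2/\ve).
\]
Next, $m^\ve=gb^\ve+O(\ve)$, so \eqref{moll} gives
\[
m^\ve_j\,\partial_i(b^\ve)^j=\tfrac12\partial_i(gb^\ve\cdot b^\ve)
-\tfrac12(\partial_ig_{jk})(b^\ve)^j(b^\ve)^k+O(\mu).
\]
Substitute both identities into the definition of $\Lie^T_{b^\ve}m^\ve$.
\end{proof}

\begin{lemma}\label{lemN}
If $c_0,c_1$ are rectifiable loops with $|c_0(a)-c_1(a)|\le\delta$ for all $a$, then
\[
\Big|\oint_{c_1}m_t\dl-\oint_{c_0}m_t\dl\Big|\le C\mu(\delta)\,(|c_0|+|c_1|).
\]
The same holds with $u_t$ in place of $m_t$.
\end{lemma}

\begin{proof}
For $\delta\ge1/2$ this follows from boundedness. Otherwise $c_1=c_0+z$, where
$z:\T^1\to\R^d$ is continuous, has bounded variation, and satisfies $|z|\le\delta$.
The loops $c_\lambda=c_0+\lambda z$, $0\le\lambda\le1$, have length at most
$|c_0|+|c_1|$. For smooth $f$, integration by parts gives
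\[
\frac{\rmd}{\rmd\lambda}\oint_{c_\lambda}f\dl
=\int_{\T^1}(\partial_jf_i-\partial_if_j)(c_\lambda)\,z^j\,\rmd c^i_\lambda .
\]
Take $f=m_t^\delta$ and use both bounds in \eqref{moll}. The proof for $u_t$ is
identical.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propT}]
Put $c=\phi_s^{-1}(\Gamma)$ and $c'=\phi_t^{-1}(\Gamma')$. By Lemma \ref{lemP}, the
smooth field $\PP m_r^\ve$ is $C^1$ in $r$, with derivative $-\PP N^\ve_r$. The fields
$m^\ve-\PP m^\ve$ and $N^\ve-\PP N^\ve$ are gradients of periodic functions, and
$\Lie_v^T\nabla q=\nabla(v\cdot\nabla q)$. Gradients do not contribute to loop
integrals. Hence the transport formula for smooth 1-forms and Lemma \ref{lemC} give
\[
\frac{\rmd}{\rmd r}\oint_{Y_{s,r}(c)}m_r^\ve\dl
=\oint_{Y_{s,r}(c)}\big(\Lie^T_{b_r^\ve}m_r^\ve-N^\ve_r\big)\dl
=\oint_{Y_{s,r}(c)}E_r^\ve\dl .
\]
By \eqref{gronwall}, $|Y_{s,r}(c)|\le C|c|$ for $s\le r\le t$. Integrate in $r$, use
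$(t-s)\mu(\ve)^2/\ve\le\mu(\ve)$, and remove the mollification at the two endpoints
by \eqref{moll}. This yields
\[
\Big|\oint_{Y_{s,t}(c)}m_t\dl-\oint_cm_s\dl\Big|\le C\mu(\ve)|c| .
\]
Since the loops are $\ve$-linked, for each $a$ there is an integral curve $y$ of $b$
with $|y_s-c(a)|\le C\ve$ and $|y_t-c'(a)|\le C\ve$. By \eqref{gronwall},
$|c'(a)-Y_{s,t}(c(a))|\le C\ve$. Lemma \ref{lemN} now allows us to replace
$Y_{s,t}(c)$ by $c'$, and \eqref{change} gives \eqref{transport}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]\leavevmode

\step{Direction 1: Weak solutions obey the Kelvin theorem.}
Assume (i) and take $\ve=\tau^2$. Then $\tau\mu(\ve)=o(\tau^2)$, so Proposition
\ref{propT} applies for small $\tau$. It gives $\K(\tau)\le C\mu(\tau^2)=o(\tau)$,
which is (ii).

To deduce \eqref{exact}, let $s<t$ and $\sigma\in(0,\tau)$, and consider those times
$t_j=s+\sigma+j\tau$, $j\ge0$, that lie in $(s,t)$. Length is lower semicontinuous,
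so $r\mapsto|\Gamma_r|$ is measurable. Averaging over $\sigma$, we find a value for
which $\sum_j|\Gamma_{t_j}|\le\tau^{-1}\int_s^t|\Gamma_r|\,\rmd r$. Any two positions
of a material loop are $0$-linked. Summing \eqref{defect} over consecutive times in
$s,t_0,t_1,\dots,t$ gives
\[
\Big|\oint_{\Gamma_t}u_t\dl-\oint_{\Gamma_s}u_s\dl\Big|
\le\K(\tau)\Big(|\Gamma_s|+|\Gamma_t|+\frac2\tau\int_s^t|\Gamma_r|\,\rmd r\Big).
\]
The right side tends to zero with $\tau$.

\step{Direction 2: The Kelvin theorem implies that $u$ is a weak solution.}
Assume (ii). We pass from loops to test fields by means of the following lemma.

\begin{lemma}\label{lemS}
Let $f$ be a continuous 1-form with $|\oint_cf\dl|\le\kappa|c|$ for all rectifiable
loops $c$. Then $|\langle f,\chi\rangle|\le\kappa\|\chi\|_{L^1}$ for all smooth
solenoidal $\chi$.
\end{lemma}

\begin{proof}
Let $Z_\sigma$ be the flow of $\chi$. Close the arc $\{Z_\sigma(x):0\le\sigma\le M\}$
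with a segment of length at most $\sqrt d$. Then
\[
\Big|\int_0^M(f\cdot\chi)(Z_\sigma(x))\,\rmd\sigma\Big|
\le\kappa\int_0^M|\chi(Z_\sigma(x))|\,\rmd\sigma+\sqrt d\,(\kappa+\|f\|_{L^\infty}).
\]
Integrate in $x$, using that $Z_\sigma$ preserves volume. Divide by $M$ and let
$M\to\infty$.
\end{proof}

\step{Regularity.}
Apply \eqref{defect} with $s=t$ to a loop and to its translate by $z$, where
$|z|\le\ve$. Use Lemma \ref{lemS} and then average in $z$ against $\eta_\ve$. For
smooth solenoidal $\chi$ we obtain
\begin{equation}\label{dual}
|\langle u_t-u_t^\ve,\chi\rangle|\le2\K(\ve^{1/2})\,\|\chi\|_{L^1}.
\end{equation}
Let $\Delta_j$, $j\ge0$, be Littlewood--Paley blocks, with symbols $\varpi(2^{-j}k)$
summing to one for $k\ne0$, where $\varpi$ is smooth and supported in an annulus.
Take $\ve=2^{-j}$. Since $u_t$ is solenoidal, $\Delta_ju_t$ is obtained from
$u_t-u_t^\ve$ by the multiplier $\mathcal M(\ve k)$, where
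\[
\mathcal M(k)=\frac{\varpi(k)}{1-\hat\eta(k)}\Big(I-\frac{k\otimes k}{|k|^2}\Big).
\]
We have $\hat\eta<1$ away from the origin, so $\mathcal M\in C_c^\infty$. The rows of
the corresponding periodic kernel are therefore bounded in $L^1$, uniformly in $j$,
and they are solenoidal. Thus \eqref{dual} gives
$\|\Delta_ju_t\|_{L^\infty}\le C\K(2^{-j/2})=o(2^{-j/2})$, uniformly in $t$. By
Bernstein's inequality,
\[
\mu(r)\le r+C\sum_{j\ge0}\min(1,2^jr)\,\K(2^{-j/2})=o(r^{1/2}).
\]

\step{The equation.}
Fix a smooth solenoidal $\psi$, on which constants may now depend. Let $\ve=\tau^2$
with $\tau$ small, and let $s\le r\le t\le s+\tau$. Let $c$ be a rectifiable loop.
By Peano's theorem and \eqref{gronwall}, the loops $\phi_r(c)$ and
$\phi_t(Y_{r,t}(c))$ have length at most $C|c|$ and are $C\tau\mu(\ve)$-linked over
$[r,t]$. Since $\tau\mu(\ve)=o(\tau^2)$, we may apply \eqref{defect} to them. Lemma
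\ref{lemS}, with $f=Y_{r,t}^*m_t-m_r$, then gives
\begin{equation}\label{weber}
|\langle m_t,(Y_{r,t})_*\chi\rangle-\langle m_r,\chi\rangle|
\le C\K(\tau)\|\chi\|_{L^1}
\end{equation}
for all smooth solenoidal $\chi$. Now
$\partial_r(Y_{r,t})_*\psi=(Y_{r,t})_*[b_r^\ve,\psi]$, so that
\[
\psi=(Y_{s,t})_*\psi+\int_s^t(Y_{r,t})_*[b_r^\ve,\psi]\,\rmd r .
\]
The field $[b^\ve_r,\psi]$ is solenoidal and is bounded by $C\mu(\ve)/\ve\le C/\tau$.
Pairing the last identity with $m_t$ and applying \eqref{weber} to each term, we find
\[
\langle m_t,\psi\rangle-\langle m_s,\psi\rangle
=\int_s^t\langle m_r,[b^\ve_r,\psi]\rangle\,\rmd r+O(\K(\tau)).
\]
By \eqref{moll}, Lemma \ref{lemC}, and the bound
$|\langle N_r^\ve-N_r,\psi\rangle|\le C\ve$,
\[
\langle m_r,[b_r^\ve,\psi]\rangle
=-\langle\Lie^T_{b_r^\ve}m_r^\ve,\psi\rangle+O\big(\mu(\ve)^2/\ve\big)
=-\langle N_r,\psi\rangle+O\big(\mu(\ve)^2/\ve\big).
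\]
Since $\mu(\ve)^2/\ve\to0$, we conclude that
\[
\langle m_t,\psi\rangle-\langle m_s,\psi\rangle
+\int_s^t\langle N_r,\psi\rangle\,\rmd r=o(\tau),
\]
uniformly for $0\le t-s\le\tau$. Sum over a partition into $O(1/\tau)$ intervals and
let $\tau\to0$. This gives \eqref{pathwise}, and (i) follows from Lemma \ref{lemP}.

\step{Lipschitz fields.}
In this case trajectories are unique, and $X_t$ is the composition of $\phi_t$ with
the flow of $b$. The maps $X_t$ are bi-Lipschitz, uniformly in $t$. Hence
$X_t(\Gamma)$ is a material loop of bounded length, and \eqref{exact} gives (iii).

Conversely, assume (iii). Applied to $X_s^{-1}(\Gamma)$, it shows that the
circulation of $u_t$ on $X_tX_s^{-1}(\Gamma)$ equals that of $u_s$ on $\Gamma$. A loop
$\Gamma'$ that is $\tau^2$-linked to $\Gamma$ lies within $C\tau^2$ of
$X_tX_s^{-1}(\Gamma)$. Lemma \ref{lemN} gives $\K(\tau)\le C\mu(\tau^2)\le C\tau^2$,
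which implies (ii). Lemma \ref{lemN} also shows that it suffices to know (iii) for
polygons with rational vertices. The null set in (iii) may therefore be allowed to
depend on the loop, as in \cite{DH20}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corF}]
Let $\Gamma^\delta_t$ be obtained by mollifying a lift of $\Gamma_t$ in the parameter
$a$, at scale $\delta$. It lies within $\ve:=C\delta^\beta$ of $\Gamma_t$, and its
length is at most $C\delta^{\beta-1}$. Any two of these loops are thus $\ve$-linked.
Apply Proposition \ref{propT} on $O(\mu(\ve)/\ve)$ consecutive time intervals of
length at most $\ve/\mu(\ve)$. The total change of circulation on $\Gamma^\delta$ is
at most
\[
C\mu(\ve)^2\ve^{-1}\delta^{\beta-1}\le C\delta^{2\alpha\beta-1},
\]
which tends to zero. Choose $\beta'<\beta$ with $(1+\alpha)\beta'>1$. By
interpolation, $\Gamma^\delta_t\to\Gamma_t$ in $C^{\beta'}$ and
$u_t\circ\Gamma_t^\delta\to u_t\circ\Gamma_t$ in $C^{\alpha\beta'}$. The integral
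$\int f\,\rmd g$ is continuous on $C^{\gamma}\times C^{\gamma'}$ when
$\gamma+\gamma'>1$ \cite{Y36}, so the circulations converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We first construct a deterministic solution. Identify $\R^2$ with $\mathbb C$, let
$\mathbb D$ be the open unit disk, and put $\Lambda(\delta)=1+\max(0,\log(1/\delta))$.

\step{Step 1: A Cantor set.}
Let $r_n=4^{-n}(n+1)^{-4}$ and $\mathcal C_0=[0,1]$. Obtain $\mathcal C_n$ from
$\mathcal C_{n-1}$ by keeping, in each component, the two closed end intervals of
length $r_n$. The $2^{n-1}$ open intervals removed are the \emph{gaps} of generation
$n$. Their length lies between $r_{n-1}/2$ and $r_{n-1}$. Summing over all gaps $I$,
\[
\sum_I|I|=1,\qquad \sum_I|I|^{1/2}\le\sum_{n\ge1}n^{-2}<2 .
\]
Let $S:\R\to[0,1]$ be the associated staircase. It is continuous and nondecreasing,
it equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and it rises by $2^{-n}$ across
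each component of $\mathcal C_n$. On a gap of generation $n$ it is constant and at
most $1-2^{-n}$. An interval of length $\delta\in(r_{n+1},r_n]$ meets at most one
component of $\mathcal C_n$, and $2^{-n}=2(n+2)^2r_{n+1}^{1/2}$. Hence
\begin{equation}\label{stair}
|S(x)-S(y)|\le C\delta^{1/2}\Lambda(\delta)^2,\qquad\delta=|x-y| .
\end{equation}
Fix $h=\min(1/32,T^2/2)$ and set
\[
R_I=\tfrac12h|I|,\qquad t_*=\sum_IR_I^{1/2}\le(2h)^{1/2}\le\min(1/4,T).
\]
Let $q:[0,t_*]\to[0,1]$ be the inverse of
$x\mapsto\int_0^x\sum_IR_I^{1/2}|I|^{-1}\mathbf 1_I$. The integrand is at least
$(h/2)^{1/2}$ almost everywhere, so $q$ is increasing and Lipschitz. For each gap $I$,
the map $q$ takes an open interval $J_I$ of length $R_I^{1/2}$ affinely onto $I$. The
$J_I$ have full measure in $[0,t_*]$.

\step{Step 2: A vortex and a path across it.}
Define a Lipschitz function $\rho$ on $[0,1]$ by $\rho=1-hq$ on $[0,t_*]$,
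$\rho=1-h$ on $[t_*,1-t_*]$, and $\rho(1-t)=\rho(t)$. Set
\[
\Omega(r)=\Omega_0\,S\Big(\frac{1-r}h\Big),\qquad w(z)=i\Omega(|z|)z,\qquad
\Phi(t)=\int_0^t\Omega(\rho(s))\,\rmd s,\qquad \zeta(t)=-\rho(t)e^{i\Phi(t)} .
\]
Choose $\Omega_0$ so that $\Phi(1)=\pi$. Since $1-2t_*\ge1/2$, we have
$\pi\le\Omega_0\le2\pi$. The circular flow $w$ vanishes outside $\mathbb D$. The
Lipschitz path $\zeta$ runs from $-1$ to $1$, and it is an integral curve of $w$ on
$[t_*,1-t_*]$.

Let $\mathcal J$ be the family of all the intervals $J_I$ and $1-J_I$. If
$J\in\mathcal J$ comes from the gap $I$, write
\[
R_J=R_I,\qquad t_J=\inf J,\qquad s_J(t)=(t-t_J)R_J^{-1/2},\qquad
A_J=\{z:(1-|z|)/h\in I\}.
\]
Then
\begin{equation}\label{sums}
\sum_{J\in\mathcal J}R_J=h,\qquad\sum_{J\in\mathcal J}R_J^{1/2}=2t_*\le\tfrac12,
\qquad R_J^{1/2}\le\tfrac18 .
\end{equation}
The annulus $A_J$ has width $2R_J$, and on its closure $w=i\Omega_Jz$ for a constant
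$\Omega_J$. For $t\in J$, the point $e^{-i\Omega_Jt}\zeta(t)$ crosses $A_J$ radially at
constant speed. Hence there are $z_J,\nu_J\in\mathbb C$, with $|\nu_J|=1$, such that
\begin{equation}\label{PJ}
\zeta(t)=P_J(t,2s_J(t)-1)\quad\text{for }t\in J,\qquad
P_J(t,z):=e^{i\Omega_Jt}(z_J+R_J\nu_Jz).
\end{equation}
For every $t\in\R$, the open disk $D_J(t)=P_J(t,\mathbb D)$ lies in $A_J$.

We claim that these disks are pairwise disjoint at each time. Only $J=J_I$ and
$J'=1-J_I$ share an annulus. Let $I$ have generation $n$. The angle from $z_J$ to
$z_{J'}$ is
\[
\int_{\sup J}^{\inf J'}\big(\Omega(\rho(s))-\Omega_J\big)\,\rmd s .
\]
The integrand is nonnegative, and it is at least $\pi2^{-n}$ on $[t_*,1-t_*]$. The
angle therefore lies in $[\pi2^{-n-1},\pi]$. Since $|z_J|=|z_{J'}|\ge1/2$, we get
$|z_J-z_{J'}|\ge2^{-n-1}>h4^{1-n}\ge2R_J$. This proves the claim.

\step{Step 3: The self-similar cell.}
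Let $\mathcal E$ be the set of bounded continuous solenoidal fields
$U:\R\times\mathbb C\to\mathbb C$ that vanish for $|z|\ge1$ and solve the Euler
equations weakly. The latter means that $\partial_tU+\nabla\cdot(U\otimes U)$
annihilates compactly supported solenoidal test fields. The set $\mathcal E$ is closed
under uniform limits. It contains $w$, because
$\nabla\cdot(w\otimes w)=-\Omega(|z|)^2z$ is a gradient, as one sees by approximating
$\Omega$ uniformly with smooth profiles. For $U\in\mathcal E$ define $U_J$ and
$\mathcal TU$ by
\[
U_J(t,P_J(t,z))=R_J^{1/2}e^{i\Omega_Jt}\nu_J\,U(s_J(t),z),\qquad
\mathcal TU=w+\sum_{J\in\mathcal J}U_J .
\]
The field $U_J(t,\cdot)$ vanishes outside $D_J(t)$, so the sum converges uniformly.
For $|z|\le1$,
\begin{equation}\label{conj}
(\mathcal TU)(t,P_J(t,z))=i\Omega_JP_J(t,z)
+R_J^{1/2}e^{i\Omega_Jt}\nu_J\,U(s_J(t),z).
\end{equation}

We check that $\mathcal TU\in\mathcal E$. Write
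$U_J(t,x)=e^{i\Omega_Jt}\tilde U(t,e^{-i\Omega_Jt}x)$. The field $\tilde U$ is the
image of $U$ under translations, a fixed rotation, and the Euler scaling
$U\mapsto R_J^{1/2}U(R_J^{-1/2}t,R_J^{-1}x)$. It is therefore a weak solution. Since
$w=i\Omega_Jx$ on the support of $U_J$, we have in distributions
\begin{multline*}
\partial_tU_J+\nabla\cdot\big(w\otimes U_J+U_J\otimes w+U_J\otimes U_J\big)\\
=2i\Omega_JU_J+e^{i\Omega_Jt}\big(\partial_t\tilde U
+\nabla\cdot(\tilde U\otimes\tilde U)\big)(t,e^{-i\Omega_Jt}x).
\end{multline*}
The Coriolis term $2i\Omega_JU_J$ is curl free, because $U_J$ is solenoidal. Both
terms on the right thus annihilate solenoidal test fields. Finally,
$U_J\otimes U_{J'}=0$ for $J\neq J'$. Summing over $J$ and adding the equation for $w$
shows that $\mathcal TU\in\mathcal E$.

By \eqref{sums}, $\mathcal T$ contracts the uniform norm by a factor $1/8$. Hence
$V^n:=\mathcal T^n0$ converges uniformly to some $V\in\mathcal E$. At each time,
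$V^{n+1}-V^n$ is a sum of translates of fields $R^{1/2}w(\cdot/R)$, $R\le1$, supported
in disjoint disks. The field $w$ satisfies a bound of the form \eqref{stair}. As
$\Lambda$ is nonincreasing, each rescaled copy satisfies it with the same constant.
Their disjoint sum satisfies it with twice that constant. Also
$|V^{n+1}-V^n|\le2\pi8^{-n}$. Therefore, with $\delta=|x-y|$,
\begin{equation}\label{Vmod}
|V(t,x)-V(t,y)|\le C\sum_{n\ge0}\min\big(\delta^{1/2}\Lambda(\delta)^2,\,8^{-n}\big)
\le C\delta^{1/2}\Lambda(\delta)^3 .
\end{equation}

\step{Step 4: Trajectories through the cell.}
In the next lemma, $G(t,t)$ is a particle crossing the cell, and $G(t,a)$ is the
position at time $t$ of a particle that parts from it at time $a$.

\begin{lemma}\label{lemG}
There is a continuous map $G:\{(t,a):0\le a\le1,\ t\ge a\}\to\overline{\mathbb D}$
such that:
\begin{enumerate}
\item[(1)] $G(t,0)=-1$ and $G(t,1)=1$;
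\item[(2)] for each $a$, the path $t\mapsto G(t,a)$, $t\ge a$, is an integral curve
of $V$;
\item[(3)] the path $t\mapsto G(t,t)$, $0\le t\le1$, is an integral curve of $V$;
\item[(4)] the variation of $G(t,\cdot)$ on $[0,\min(t,1)]$ is at most $2+8\pi t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^0(t,a)=2a-1$ and $Z(t,a)=e^{i\Omega(\rho(a))(t-a)}\zeta(a)$. Define
\[
G^{n+1}(t,a)=
\begin{cases}
P_J\big(t,G^n(s_J(t),s_J(a))\big)&\text{if }a\in J\text{ for some }J\in\mathcal J,\\
Z(t,a)&\text{otherwise.}
\end{cases}
\]
By \eqref{PJ}, $Z(t,a)=P_J(t,2s_J(a)-1)$ for $a\in J$. Hence
\begin{equation}\label{series}
G^{n+1}(t,a)=Z(t,a)+\sum_{J\in\mathcal J}\mathbf 1_J(a)\,R_Je^{i\Omega_Jt}\nu_J\,
(G^n-G^0)(s_J(t),s_J(a)).
\end{equation}
Suppose $G^n$ is continuous, takes values in $\overline{\mathbb D}$, and satisfies
(1). Then the term indexed by $J$ vanishes at the endpoints of $J$, so it is
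continuous. It is bounded by $2R_J$, so $G^{n+1}$ has the same three properties. By
\eqref{series} and \eqref{sums}, the iteration contracts the uniform norm. Thus $G^n$
converges uniformly to a continuous $G$ satisfying (1).

For (2), we show by induction that $\partial_tG^n=V^n(t,G^n)$. This is clear for
$n=0$. If $a\in J$, the inductive step is \eqref{conj}. If $a$ lies in no $J$, then
$Z(\cdot,a)$ stays on a circle that meets no $A_J$. There $V^{n+1}=w$, and
$\partial_tZ=w(Z)$. Now pass to the limit in the integral form of the equation.

For (3), put $\gamma^n(t)=G^n(t,t)$. If $\gamma^n$ is Lipschitz, then on the diagonal
the terms of \eqref{series} are uniformly Lipschitz and vanish outside disjoint
intervals. Since $Z(t,t)=\zeta(t)$, it follows that $\gamma^{n+1}$ is Lipschitz. Let
\[
\epsilon_n=\int_0^1|\dot\gamma^n(t)-V^n(t,\gamma^n(t))|\,\rmd t .
\]
By \eqref{conj}, each $J$ contributes $R_J\epsilon_n$ to $\epsilon_{n+1}$. The interval
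$[t_*,1-t_*]$ contributes nothing, and the rest of $[0,1]$ is a null set. Therefore
$\epsilon_{n+1}=h\epsilon_n$, and $\epsilon_n\to0$. Uniform convergence gives
$G(t,t)=-1+\int_0^tV(s,G(s,s))\,\rmd s$.

For (4), the bound holds for $G^0$; suppose it holds for $G^n$. The phase of
$-Z(t,a)$ is $\Phi(a)+(t-a)\Omega(\rho(a))$, whose differential in $a$ is
$(t-a)\,\rmd(\Omega\circ\rho)$. The total variations of $\Omega\circ\rho$ and $\rho$
are $2\Omega_0\le4\pi$ and $2h$. So $Z(t,\cdot)$ has variation at most $2h+4\pi t$.
The term indexed by $J$ in \eqref{series} vanishes unless $t>t_J$. In that case its
variation is at most
\begin{equation}\label{varJ}
R_J\big(2+8\pi s_J(t)+2\big)\le4R_J+8\pi tR_J^{1/2}.
\end{equation}
By \eqref{sums}, the total is at most $6h+8\pi t\le2+8\pi t$. Variation is lower
semicontinuous under uniform convergence, so (4) holds for $G$.
\end{proof}

\step{Step 5: A chain of cells.}
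Let $B_I\subset\mathbb C$ be the open disk having the real interval $hI$ as a
diameter. Its radius is $R_I$. Let $x_I$ be its center, and write $s_I=s_{J_I}$.
Choose $\chi\in C_c^\infty(\{|x|<1/2\})$ equal to one on $\{|x|\le h\}$, and set
\[
v(t,x)=\sum_IR_I^{1/2}\,V\Big(s_I(t),\frac{x-x_I}{R_I}\Big),\qquad
\theta(x)=\chi(x)\,S(x_1/h).
\]
The $B_I$ are disjoint. Hence $v$ is a continuous weak Euler solution, and it
satisfies \eqref{Vmod} with twice the constant. The function $\theta$ is constant on
each $\overline{B_I}$, so $\nabla\cdot(\theta v)=0$. Extend $v$ and $\theta$
periodically and put
\[
\bar u(t,x)=\big(v(t,x_1,x_2),\ \theta(x_1,x_2)\big),\qquad x\in\T^3 .
\]
This is a weak solution of \eqref{euler}. Indeed, average a solenoidal test field
over $x_3$. Its vertical part tests the equation $\nabla\cdot(\theta v)=0$. Its
horizontal part is solenoidal, and by cutting off a local stream function we may
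replace it with a compactly supported solenoidal field that agrees with it near the
support of $v$.

For $0\le a\le t_*$ and $t\ge a$, define
\[
F(t,a)=hq(a)+\sum_I\mathbf 1_{J_I}(a)\,R_I\,(G-G^0)(s_I(t),s_I(a)).
\]
If $a\in J_I$, this equals $x_I+R_IG(s_I(t),s_I(a))\in\overline{B_I}$. Otherwise it
equals $hq(a)$, a point at which $v$ vanishes at all times. As in Lemma \ref{lemG},
$F$ is continuous, and by (2) each $F(\cdot,a)$ is an integral curve of $v$. The path
$F(t,t)$ is Lipschitz, and by (3) it solves $\dot x=v(t,x)$ on every $J_I$. These
intervals have full measure, so it too is an integral curve. Extend $F$ by
$F(t,a)=F(t,t)$ for $0\le t\le a$. Then every $F(\cdot,a)$ is an integral curve on
$[0,\infty)$ starting at the origin, and $F(t,0)=0$. By \eqref{varJ}, $F(t,\cdot)$ has
variation at most $C(1+t)$. Since $\theta$ is constant on each $\overline{B_I}$,
\begin{equation}\label{theta}
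\theta(F(t,a))=\Theta(\min(t,a)),\qquad\Theta:=S\circ q .
\end{equation}
The function $\Theta$ is nondecreasing, with $\Theta(0)=0$ and $\Theta(t_*)=1$.

\step{Step 6: The loop.}
Define an arc in $\R^3$ by
\[
\mathcal A_t(a)=
\begin{cases}
(a,0,0),&-h\le a\le0,\\[1mm]
\Big(F(t,a),\ \displaystyle\int_0^t\Theta(\min(r,a))\,\rmd r\Big),&0\le a\le t_* .
\end{cases}
\]
The field $\bar u$ vanishes on the first piece. Together with \eqref{theta}, this
shows that every point of the arc follows an integral curve of $\bar u$. The third
coordinate is monotone in $a$ and is at most $t$, so the arc has length at most
$C(1+t)$. Vertical translates of integral curves are integral curves.

Let $\bar\Gamma_t$ run along $\mathcal A_t$, rise vertically by $h$, return along
$\mathcal A_t+he_3$, and descend vertically by $h$ to its starting point. This is a
material loop of length at most $C(1+t)$. It is closed in $\R^3$, so it is
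contractible in $\T^3$. At $t=0$ it is the boundary of the square
$[-h,0]\times\{0\}\times[0,h]$. Since $\bar u$ does not depend on $x_3$, the
contributions of the two arcs to the circulation cancel. On the descending side
$\theta=0$. By \eqref{theta},
\begin{equation}\label{circ}
\oint_{\bar\Gamma_t}\bar u_t\dl=h\,\theta(F(t,t_*))=h\,\Theta(\min(t,t_*)).
\end{equation}
This equals $0$ at $t=0$ and $h$ at $t=T$.

For $d>3$, append zero components to $\bar u$ and $\bar\Gamma$. Finally, for constant
noise $\phi_t$ is the translation by $\sum_k\xi^{(k)}W^{(k)}_t$. Put
$u_t=\bar u_t\circ\phi_t^{-1}$ and $\Gamma_t=\phi_t(\bar\Gamma_t)$. Then $m=b=\bar u$
and $g=I$, so $u$ is a weak solution by Lemma \ref{lemP}, and $\Gamma_t$ is a material
loop. Property (a) follows from \eqref{stair} and \eqref{Vmod}, and (c) and (d) have
just been shown. Property (b) follows from (a), because weak Euler solutions in
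$L^\infty_tC^\alpha_x$ with $\alpha>1/3$ conserve energy \cite{CET94}.
\end{proof}

\section{Discussion}

The table lists what we have proved about weak solutions of \eqref{sep} on the torus.
Its first three rows hold for all $d\ge2$ and all admissible noise. The last row is
for $d\ge3$ and constant noise.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Modulus $\mu(r)$ & Circulation on material loops & Equivalent form of\\
 & of bounded length & the Kelvin theorem\\
\hline
$O(r)$ & conserved & (ii) or (iii)\\
$o(r^{1/2})$ & conserved & (ii)\\
$O(r^{1/2})$ & Lipschitz in time & not known\\
$O(r^{1/2}\log^3(1/r))$ & can change & none that implies \eqref{exact}\\
\hline
\end{tabular}
\end{center}
\medskip

Drivas and Holm observed that spatially varying noise forces a modeler to choose
between energy and circulation, while constant noise preserves both for smooth
solutions. Theorem \ref{thmB} shows that roughness separates the two laws even for
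constant noise. For every exponent in $(1/3,1/2)$ energy must be conserved, but
circulation need not be. In the example, the square $\bar\Gamma_0$ may also stay at
rest with zero circulation. The circulation at a later time is therefore not
determined by the velocity field and the initial loop. This is the kind of ambiguity
that led Eyink to conjecture a statistical Kelvin theorem \cite{E06a}. Our example
neither proves nor disproves that conjecture, since it specifies no probability law
on trajectories.

Several cases remain open. We do not know whether \eqref{exact} holds at the endpoint
$C^{1/2}$, or whether the condition $2\alpha\beta>1$ in Corollary \ref{corF} is sharp
when $\beta<1$. The counterexample needs a third dimension, and it uses exact rigid
rotations, which a general noise would distort. Sharpness is thus unresolved for
$d=2$ and for a prescribed nonconstant noise. We have not treated the whole space or
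the viscous characterization in \cite[Theorem 2]{DH20}.

\appendix

\section{Removing the noise}\label{app}

We use Kunita's formula for the action of a stochastic flow on tensor fields
\cite{K81}, \cite[Chapter 4]{K90}; see also \cite{BHLT20}. If $H$ is a smooth
deterministic vector field or 1-form, then
\begin{equation}\label{kunita}
\rmd(\phi_t^*H)=\sum_k\phi_t^*(\mathcal L_kH)\,\rmd W^{(k)}_t
+\frac12\sum_k\phi_t^*(\mathcal L_k^2H)\,\rmd t .
\end{equation}
Here $\mathcal L_k=L_k$ and $\phi_t^*=(\phi_t^{-1})_*$ on vector fields, while
$\mathcal L_k=\Lie^T_{\xi^{(k)}}$ on 1-forms. After localization, the stochastic
Fubini theorem allows us to pair \eqref{kunita} with smooth deterministic fields.

\begin{proof}[Proof of Lemma \ref{lemP}]
Let $\psi$ be smooth and solenoidal, and put $\Psi_t=(\phi_t)_*\psi$. Differentiating
$\Psi\circ\phi=D\phi\,\psi$ along $b$ gives
\[
(u\cdot\nabla\Psi)\circ\phi=D\phi\,(b\cdot\nabla\psi)+D^2\phi(b,\psi).
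\]
Take the scalar product with $u\circ\phi=D\phi\,b$ and integrate. Since
$2D^2\phi(b,\psi)\cdot D\phi\,b=\psi^i(\partial_ig_{jk})b^jb^k$, we obtain
\begin{equation}\label{ident}
\langle u_t\otimes u_t,\nabla\Psi_t\rangle=-\langle N_t,\psi\rangle,\qquad
\text{and also}\qquad\langle u_t,\Psi_t\rangle=\langle m_t,\psi\rangle .
\end{equation}
Let $(e_j)$ be a real trigonometric orthonormal basis of the solenoidal fields in
$L^2$, including the constants. Let $\Pi$ be the orthogonal projection onto
$e_1,\dots,e_n$. It is a contraction on each Sobolev space, and as $n\to\infty$ it
converges strongly to the identity on solenoidal fields.

Suppose that $u$ is a weak solution. We have
$\langle\Psi_t,e_j\rangle=\langle\psi,\phi_t^*e_j\rangle$, with $e_j$ regarded as a
1-form. Thus \eqref{kunita} gives
\[
\rmd\langle\Psi_t,e_j\rangle=-\sum_k\langle L_k\Psi_t,e_j\rangle\,\rmd W_t^{(k)}
+\frac12\sum_k\langle L_k^2\Psi_t,e_j\rangle\,\rmd t .
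\]
Combine this with \eqref{weak} for $\varphi=e_j$ by It\^o's product rule, and sum over
$j\le n$:
\begin{align*}
\rmd\langle u_t,\Pi\Psi_t\rangle
&=\langle u_t\otimes u_t,\nabla\Pi\Psi_t\rangle\,\rmd t
+\sum_k\langle u_t,(L_k\Pi-\Pi L_k)\Psi_t\rangle\,\rmd W^{(k)}_t\\
&\quad+\sum_k\big\langle u_t,
\big(\tfrac12L_k^2\Pi+\tfrac12\Pi L_k^2-L_k\Pi L_k\big)\Psi_t\big\rangle\,\rmd t .
\end{align*}
As $n\to\infty$, each integrand in the two sums tends to zero. Pathwise, and uniformly
in $n$ and $t$, these integrands are bounded by $C\|\xi^{(k)}\|_{C^2}$ and
$C\|\xi^{(k)}\|_{C^2}^2$ respectively. By dominated convergence, the time integrals of
both sums tend to zero in probability. In view of \eqref{ident}, this proves
\eqref{pathwise} almost surely for the given $\psi$. Applying it to the countable
family $(e_j)$ and using density gives one null set for all $\psi$.

Conversely, assume \eqref{pathwise}. Then each $\langle m_t,e_j\rangle$ is adapted and
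$C^1$ in time. Let $\varphi$ be smooth and solenoidal. The product rule and
\eqref{kunita} give
\[
\rmd\langle m_t,\Pi\phi_t^*\varphi\rangle
=-\langle N_t,\Pi\phi_t^*\varphi\rangle\,\rmd t
+\sum_k\langle m_t,\Pi\phi_t^*L_k\varphi\rangle\,\rmd W_t^{(k)}
+\frac12\sum_k\langle m_t,\Pi\phi_t^*L_k^2\varphi\rangle\,\rmd t .
\]
Let $n\to\infty$ as before. Then apply \eqref{ident} with $\psi$ equal to
$\phi_t^*\varphi$, $\phi_t^*L_k\varphi$ and $\phi_t^*L_k^2\varphi$. The result is
\eqref{weak}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLT20} A. Bethencourt de L\'eon, D. D. Holm, E. Luesink and S. Takao,
Implications of Kunita--It\^o--Wentzell formula for $k$-forms in stochastic fluid
dynamics, \emph{J. Nonlinear Sci.} 30 (2020), 1421--1454.

\bibitem{CEWX06} S. Chen, G. L. Eyink, M. Wan and Z. Xiao, Is the Kelvin theorem
valid for high Reynolds number turbulence?, \emph{Phys. Rev. Lett.} 97 (2006), 144505.

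\bibitem{CCFS08} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Energy
conservation and Onsager's conjecture for the Euler equations, \emph{Nonlinearity} 21
(2008), 1233--1252.

\bibitem{CET94} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the
energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165
(1994), 207--209.

\bibitem{CFH19} D. Crisan, F. Flandoli and D. D. Holm, Solution properties of a 3D
stochastic Euler fluid equation, \emph{J. Nonlinear Sci.} 29 (2019), 813--870.

\bibitem{CHLN22a} D. Crisan, D. D. Holm, J.-M. Leahy and T. Nilssen, Variational
principles for fluid dynamics on rough paths, \emph{Adv. Math.} 404 (2022), 108409.

\bibitem{CHLN22b} D. Crisan, D. D. Holm, J.-M. Leahy and T. Nilssen, Solution
properties of the incompressible Euler system with rough path advection,
\emph{J. Funct. Anal.} 283 (2022), 109632.

\bibitem{CF13} N. Crouseilles and E. Faou, Quasi-periodic solutions of the 2D Euler
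equation, \emph{Asymptot. Anal.} 81 (2013), 31--34.

\bibitem{DM87} R. J. DiPerna and A. J. Majda, Oscillations and concentrations in weak
solutions of the incompressible fluid equations, \emph{Comm. Math. Phys.} 108 (1987),
667--689.

\bibitem{DH20} T. D. Drivas and D. D. Holm, Circulation and energy theorem preserving
stochastic fluids, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020), 2776--2814;
arXiv:1808.05308.

\bibitem{EFR25} A. Enciso, A. J. Fern\'andez and D. Ruiz, Uniformly rotating Euler
flows with compactly supported velocity, arXiv:2511.12293.

\bibitem{EPT23} A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, Quasi-periodic
solutions to the incompressible Euler equations in dimensions two and higher,
\emph{J. Differential Equations} 354 (2023), 170--182.

\bibitem{E06a} G. L. Eyink, Turbulent cascade of circulations, \emph{C. R. Physique}
7 (2006), 449--455.

\bibitem{E06b} G. L. Eyink, Cascade of circulations in fluid turbulence,
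\emph{Phys. Rev. E} 74 (2006), 066302.

\bibitem{HLP24} M. Hofmanov\'a, T. Lange and U. Pappalettera, Global existence and
non-uniqueness of 3D Euler equations perturbed by transport noise,
\emph{Probab. Theory Related Fields} 188 (2024), 1183--1255.

\bibitem{H15} D. D. Holm, Variational principles for stochastic fluid dynamics,
\emph{Proc. R. Soc. A} 471 (2015), 20140963.

\bibitem{I18} P. Isett, A proof of Onsager's conjecture, \emph{Ann. of Math.} 188
(2018), 871--963.

\bibitem{I23} P. Isett, Regularity in time along the coarse scale flow for the
incompressible Euler equations, \emph{Trans. Amer. Math. Soc.} 376 (2023);
arXiv:1307.0565.

\bibitem{K81} H. Kunita, Some extensions of It\^o's formula, \emph{S\'eminaire de
Probabilit\'es XV}, Lecture Notes in Math. 850, Springer, 1981, 118--141.

\bibitem{K90} H. Kunita, \emph{Stochastic Flows and Stochastic Differential
Equations}, Cambridge University Press, 1990.

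\bibitem{S94} S. K. Smirnov, Decomposition of solenoidal vector charges into
elementary solenoids, and the structure of normal one-dimensional flows,
\emph{St. Petersburg Math. J.} 5 (1994), 841--867.

\bibitem{Kelvin69} W. Thomson (Lord Kelvin), On vortex motion,
\emph{Trans. Roy. Soc. Edinburgh} 25 (1869), 217--260.

\bibitem{W35} H. Whitney, A function not constant on a connected set of critical
points, \emph{Duke Math. J.} 1 (1935), 514--517.

\bibitem{Y36} L. C. Young, An inequality of the H\"older type, connected with
Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
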